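# Asymptotic formulae with uniform relative error for Green's functions in domains with small holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Green's function of the operator $-\Delta$ in a domain with any number of small holes is approximated to arbitrary order. The error is relative and is controlled up to the boundary, with constants depending only on the dimension $n\ge2$. Each hole need only be small compared with its distance to the other holes and to the outer boundary. No regularity is assumed.

## 1. Introduction

Maz'ya and Movchan [1] approximated Green's function $G_\varepsilon$ of a domain with one hole of size $\varepsilon$, uniformly in both arguments. Their remainder is $O\big(\varepsilon^{n-1}(\min\{|x|,|y|\}+\varepsilon)^{2-n}\big)$ for $n>2$ and $O(\varepsilon)$ for $n=2$. In [2] (see also [3]) they treated a three-dimensional cloud of holes with spacing $d$ and obtained the remainder $O(\varepsilon d^{-2})$. This tends to zero only if $\varepsilon\ll d^2$, although they showed that the underlying algebraic system is solvable for $\varepsilon<cd$. These estimates are absolute and of fixed order. They give no asymptotics where Green's function is smaller than the remainder, as happens near the boundary and across a dense cloud.

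The purpose of this article is to obtain formulae of every order, with a relative remainder, in the whole range $\varepsilon<cd$. Section 2 deals with model problems. Section 3 approximates Green's function away from the holes and shows that the error estimate is sharp. The main result, Theorem 2 in Section 4, covers all positions of $x$ and $y$. Section 5 contains three consequences.

- In the setting of [1], the remainder becomes $O(\varepsilon^{m+n-1}\min\{1,G_\varepsilon\})$ for any prescribed $m\ge0$.
- In the setting of [2], it becomes $O\big((\varepsilon/d)^{m+1}(d+|x-y|)^{-1}\big)$.
- For one hole and $n>2$, one has $G_\varepsilon=(Gg/\Phi)(1+O(\varepsilon))$. Here $G$, $g$ and $\Phi$ are Green's functions of the unperturbed domain, the exterior of the hole and $\mathbb R^n$.

Complete expansions of solutions with fixed data near a small hole are known [4, 5, 6]. Replacing obstacles by point sources goes back to Foldy [7]; for error estimates and multipole versions in acoustics see [8, 9, 10]. Höfer and Velázquez [11] prove convergence in energy of a modified method of reflections when the capacity density is bounded. I know of no earlier relative estimate of the kind proved here.

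The approximation extends the meso-scale ansatz of [2] to multipoles. Its justification combines Schwarz's alternating method with Hölder's inequality. This imitates the logarithmic convexity of a Schrödinger Green's function with respect to the potential (compare [12]). Lemma 2 makes that idea applicable to holes and multipoles.

We use the following notation. Let $\Omega\subset\mathbb R^n$, $n\ge2$, be any domain possessing a Green's function $G$. The balls $\{|x-O_j|<2d_j\}$, $1\le j\le N$, are disjoint and lie in $\Omega$. The holes $F_j$ are compact sets of positive capacity with connected complements, and
$$F_j\subset\{|x-O_j|\le\delta d_j\},\qquad \delta\le\delta_0, \tag{1}$$
where $\delta_0<1/32$ is small and depends only on $n$. Green's function of $\Omega_N=\Omega\setminus\bigcup F_j$ is $G_N$. We put
$$B_j=\{|x-O_j|\le d_j\},\quad S_j=\partial B_j,\quad s_j=\{|x-O_j|=d_j/2\},\quad B_0=\Omega\setminus\bigcup_{j\ge1}B_j .$$
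The integer $m\ge0$ is the order of approximation, and
$$\eta=(16\delta)^{m+1}.$$
Unless stated otherwise, $C$, $c$ and the constants in $O(\cdot)$ depend only on $n$.

Dirichlet problems are understood in the Perron–Wiener–Brelot sense [13]. Thus solutions are bounded, take their boundary values quasi-everywhere, and vanish at infinity if $n>2$. The maximum principle is used in this class.

## 2. Model problems for one hole

In this section we drop the index $j$ and take $O=0$, $d=1$. Let $\Phi$ be the fundamental solution of $-\Delta$, with $\Phi(x)=-(2\pi)^{-1}\log|x|$ if $n=2$. Let $\sigma$ be the normalized surface measure on $S$.

Every nonnegative superharmonic function $u$ in $\{1/2<|x|<2\}$ satisfies
$$\int_S u\,d\sigma\le C\min_S u. \tag{2}$$
Indeed, by the Riesz decomposition it suffices to consider harmonic functions and Green's function of this annulus. If the pole is within distance $1/4$ of $S$, both sides are comparable to $1$. In the other cases Harnack's inequality applies.

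Let $\{p_\alpha\}$ be a basis of homogeneous harmonic polynomials, with $p_0=1$ and $|\alpha|=\deg p_\alpha$. The multipoles $\Phi_\alpha$ are defined by $\Phi(x-z)=\sum\Phi_\alpha(x)p_\alpha(z)$ for $|z|<|x|$.

Let $X$ be the space of harmonic functions in $L^2(\{|x|<1/4\})$, with norm $\|\cdot\|$. The operator $T_m$, which takes the Taylor polynomial of degree $m$, is an orthogonal projection in $X$. The homogeneous part of $u\in X$ of degree $k$ is bounded by $C(k+1)^n(4|x|)^k\|u\|$. Hence
$$|u-T_mu|\le C\eta\|u\|\qquad\text{for }|x|\le2\delta. \tag{3}$$

### 2.1. The exterior problem

For $u$ continuous on $F$, let $\mathcal Pu$ be the harmonic function in $F^c$ which is bounded near $F$, equals $u$ on $\partial F$, and has the form $\mathrm{const}\cdot\Phi(x)+O(|x|^{1-n})$ at infinity. Put
$$P=\mathcal P1,\qquad h(x,y)=\mathcal P[\Phi(\cdot-y)](x),\qquad g(x,y)=\Phi(x-y)-h(x,y).$$
For $n>2$, $P$ is the capacitary potential and $g$ is Green's function of $F^c$. In this case we set $\kappa=\operatorname{cap}F$, so that $P\sim\kappa\Phi$ at infinity.

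For $n=2$, let $g^0$ be Green's function of $F^c$ and $\zeta=g^0(\cdot,\infty)$. Set $\kappa=2\pi/\log(1/r_F)$, where $r_F$ is the logarithmic capacity of $F$. If $w$ is the bounded solution in $F^c$ with data $u$, then
$$P=1-\kappa\zeta,\qquad \mathcal Pu=w-w(\infty)+w(\infty)P,\qquad g=g^0-\kappa\zeta(x)\zeta(y).$$

In all dimensions $h$ is symmetric, and $P$ is the potential of a positive measure of mass $\kappa$ on $F$. Also $\kappa\le C\delta^{n-2}$ for $n>2$, and $\kappa\le 2\pi/|\log\delta|$ for $n=2$.

Fix a smooth cut-off $\chi$, equal to $1$ for $|x|\le1/8$ and to $0$ for $|x|\ge1/5$. For $u\in X$ put $f_u=-\Delta(\chi u)$, so that $u=\Phi*f_u$ near $F$. The form
$$Q(u,v)=\int \mathcal Pu\,f_v\,dx=\iint h(x,y)f_u(y)f_v(x)\,dy\,dx$$
is symmetric and does not depend on the cut-off. By symmetry,
$$\mathcal Pu(x)=Q(u,\Phi(x-\cdot))=\sum_\alpha Q(u,p_\alpha)\Phi_\alpha(x),\qquad |x|\ge1/2. \tag{4}$$
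In particular $Q(1,1)=\kappa$. The numbers $Q(p_\alpha,p_\beta)$ are Dirichlet analogues of the generalized polarization tensors of [14].

Put $Q_m(u,v)=Q(T_mu,T_mv)$. For a function $E$ harmonic near $B$, define
$$\mathcal UE=E-\mathcal PE,\qquad \mathcal VE(x)=E(x)-Q_m(E,\Phi(x-\cdot)). \tag{5}$$
These are the total fields produced from the incident field $E$ by the hole and by a multipole of order $m$. For $l\ge1$ we also introduce
$$\mathcal U_lE=\mathcal U(T_lE)+\mathbf 1_{\{|x|>2\delta\}}(E-T_lE),\qquad \mathcal U_\infty=\mathcal U. \tag{6}$$
For finite $l$, this involves only the finitely many boundary layers $\mathcal Pp_\alpha$, $|\alpha|\le l$.

**Lemma 1.** *For $u,v\in X$ we have $|\mathcal Pu|\le C\max_F|u|$ in $B\setminus F$, and*
$$|Q(u,v)|\le C\kappa\|u\|\|v\|,\qquad |(Q-Q_m)(u,v)|\le C\kappa\eta\|u\|\|v\|. \tag{7}$$

**Proof.** The first bound follows from the maximum principle and, for $n=2$, from the formula for $\mathcal Pu$.

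Let $\max_F|u|\le1$. We claim that $|\mathcal Pu|\le C\kappa$ for $1/8\le|x|\le1$. This holds for $P$, and hence for $n>2$ it follows from $|\mathcal Pu|\le P$.

For $n=2$, let $\mu$ be the maximum of $|w-w(\infty)|$ on $|x|=1/8$. After an inversion, Harnack's inequality applied to $\mu\pm(w-w(\infty))$ gives $|w-w(\infty)|\le2\mu/5$ on $|x|=1/2$. Since $P\ge0$ for $|x|\le1/2$, the maximum principle yields
$$|w-w(\infty)|\le 2\mu/5+2P\quad\text{in }\{|x|<1/2\}\setminus F.$$
Thus $\mu\le2\mu/5+C\kappa$, which proves the claim.

It follows that $|Q(u,v)|\le C\kappa\|v\|\max_F|u|$ for all $u,v\in X$. Now (7) is a consequence of (3), the symmetry of $Q$, and the identity
$$(Q-Q_m)(u,v)=Q(u-T_mu,v)+Q(T_mu,v-T_mv).\qquad\square$$

### 2.2. The perforated ball

Let $K^\circ(x,z)$ be the Poisson kernel of $B$ with respect to $\sigma$. A kernel and its integral operator are denoted by the same letter.

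**Lemma 2.** *There are positive continuous kernels $K$ and $K_m$ on $s\times S$ such that*
$$\mathcal UE|_s=K(\mathcal UE|_S),\qquad \mathcal VE|_s=K_m(\mathcal VE|_S)$$
*for every $E$ harmonic near $B$. With $\theta=C\eta\le1/2$, they satisfy*
$$(1-C\kappa)K^\circ\le K,\,K_m\le K^\circ, \tag{8}$$
$$K_m\le K^{1-\theta}(K^\circ)^\theta,\qquad K\le K_m^{1-\theta}(K^\circ)^\theta. \tag{9}$$
*Moreover, there is a continuous family $e_z\in X$, independent of $E$ and with $\|e_z\|\le C$, such that*
$$E=\int_S e_z\,\mathcal VE(z)\,d\sigma(z)\quad\text{in }X. \tag{10}$$

**Proof.** Write Green's function of the ball as $G_B=\Phi-H_B$, and put $RE(x)=Q(E,H_B(x,\cdot))$. By (7), the norm of $R$ in $X$ is at most $C\kappa\le1/2$.

The function $E-RE$ is harmonic near $B$, and by (4) it equals $f=\mathcal UE|_S$ on $S$. Therefore $E=(I-R)^{-1}K^\circ f$, and $\mathcal UE(x)=K^\circ f(x)-Q(E,G_B(x,\cdot))$ on $s$. So we may take
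$$K(x,z)=K^\circ(x,z)-Q\big((I-R)^{-1}K^\circ(\cdot,z),\,G_B(x,\cdot)\big).$$
The same argument with $Q_m$ in place of $Q$ gives $R_m$ and $K_m$. It also gives (10), with $e_z=(I-R_m)^{-1}K^\circ(\cdot,z)$.

By (7), $|K-K_m|\le C\kappa\eta$. The case $m=0$ of (7) shows that
$$K^\circ(x,z)-K(x,z)=\kappa\big(G_B(x,0)+O(\delta+\kappa)\big).$$
On $s\times S$, both $K^\circ$ and $G_B(x,0)$ lie between positive constants. Hence, for small $\delta_0$, both $\log(K^\circ/K)$ and $\log(K^\circ/K_m)$ lie in $[c\kappa,C\kappa]$, while $|\log(K/K_m)|\le C\kappa\eta$. This gives (8) and (9). $\square$

For $x\in B\setminus F$, let $\pi_x$ be the restriction to $S$ of the harmonic measure of $\{|z|<1\}\setminus F$ at $x$. For $x\in S$ it is the unit mass at $x$. We write $\pi_xf=\int f\,d\pi_x$.

**Lemma 3.** *Let $1\le l\le\infty$ and $x\in B\setminus F$. There is a signed measure $\rho_x$ on $S$ such that, for all $E$ harmonic near $B$,*
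$$\mathcal U_lE(x)=(\pi_x+\rho_x)(\mathcal VE),\qquad |\rho_x|\le C\big(\kappa\eta+(16\delta)^l\big)\,\pi_x(S)\,\sigma .$$

**Proof.** We have $\mathcal UE(x)=\pi_x(\mathcal UE)$. Hence (4) and (7) give
$$|\mathcal UE(x)-\pi_x(\mathcal VE)|\le C\kappa\eta\,\pi_x(S)\|E\|.$$
For finite $l$, let $r=E-T_lE$. The difference $\mathcal UE-\mathcal U_lE$ equals $-\mathcal Pr$ for $|x|>2\delta$ and $\mathcal Ur$ for $|x|\le2\delta$. By (3) and Lemma 1, it is $O((16\delta)^{l+1}\|E\|)$.

Comparison with the annulus $\{\delta<|x|<1\}$ gives $\pi_x(S)\ge c\delta$ for $|x|\ge2\delta$. Thus
$$|\mathcal UE(x)-\mathcal U_lE(x)|\le C(16\delta)^l\pi_x(S)\|E\|$$
for $|x|\ge2\delta$. The maximum principle for $\mathcal Ur$ extends this to $|x|<2\delta$. Both differences are bounded linear functionals of $E\in X$, and it remains to substitute (10) into them. $\square$

## 3. Green's function away from the holes

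The objects of Section 2 are transferred to the $j$th hole by the change of variable $\xi=(x-O_j)/d_j$. This gives $\kappa_j$, $\sigma_j$, $\mathcal U_j$, $\mathcal U_{j,l}$, $\mathcal V_j$ and $p_{j\alpha}(x)=p_\alpha(\xi)$. The transferred kernels $\Phi_j$, $g_j$ and multipoles $\Phi_{j\alpha}$ carry the factor $d_j^{2-n}$. For $n>2$, therefore, $\Phi_j=\Phi$ and $g_j$ is Green's function of $F_j^c$.

For $0\le i,j\le N$, put $\Phi^{ij}(x,y)=\Phi_j(x-y)$ and $g^{ij}=g_j$ if $i=j\ge1$. Otherwise put $\Phi^{ij}=g^{ij}=0$.

The following arrays are indexed by pairs $(j,\alpha)$ with $1\le j\le N$ and $|\alpha|\le m$.

- The column $\mathbf V(x)$ lists the coefficients of $p_{j\alpha}$ in the Taylor expansion of $G(x,\cdot)$ at $O_j$.
- The symmetric matrix $\mathbf W$ lists the coefficients of $p_{i\alpha}(x)p_{j\beta}(y)$ in the expansion of $G-\Phi^{ij}$ at $(O_i,O_j)$.
- The matrix $\mathbf Q$ is block diagonal. Its $j$th block is $d_j^{n-2}Q(p_\alpha,p_\beta)$, computed for the $j$th rescaled hole.

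Define
$$\mathbf M=\mathbf Q(\mathbf I+\mathbf W\mathbf Q)^{-1},\qquad \Gamma_m(x,y)=G(x,y)-\mathbf V(x)^T\mathbf M\mathbf V(y). \tag{11}$$
The matrix $\mathbf M$ is symmetric. For $m=0$ and $n=3$, $\mathbf I+\mathbf W\mathbf Q$ is the matrix of [2], except that the diagonal of $\mathbf W$ is retained.

**Theorem 1.** *Under condition (1), the matrix $\mathbf I+\mathbf W\mathbf Q$ is invertible. For distinct $x,y\in B_0\cup\bigcup S_j$ we have $0<\Gamma_m\le G$ and*
$$\Big|\log\frac{G_N}{\Gamma_m}\Big|\le C\eta\min\Big\{\log\frac G{G_N},\ \log\frac G{\Gamma_m}\Big\},\qquad |G_N-\Gamma_m|\le C\eta\,(G-G_N). \tag{12}$$

**Proof.** Here $s=\bigcup s_j$ and $S=\bigcup S_j$, and the operators $K^\circ,K,K_m$ act ball by ball. Let $G'$ be Green's function of the domain
$$\Omega'=\Omega\setminus\bigcup\{|x-O_j|\le d_j/2\}.$$
Let $Lf$ solve the Dirichlet problem in $\Omega'$ with data $f$ on $s$ and zero on $\partial\Omega$. The operator $L$ is positive and $\max_SL1<1$. By (8), $LK^\circ$, $LK$ and $LK_m$ are positive strict contractions in $C(S)$. No quantitative bound on their norms will be needed.

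Fix $y\in B_0$. Suppose that $(\mathbf I+\mathbf W\mathbf Q)\mathbf a=t\mathbf V(y)$ with $t\in\{0,1\}$, and put $u=tG(\cdot,y)-\mathbf V^T\mathbf Q\mathbf a$. Near $B_j$,
$$u=E_j-\sum_\alpha(\mathbf Q\mathbf a)_{j\alpha}\Phi_{j\alpha},$$
where $E_j$ is harmonic. The Taylor coefficients of $E_j$ up to order $m$ form the $j$th block of $t\mathbf V(y)-\mathbf W\mathbf Q\mathbf a=\mathbf a$. Thus $u=\mathcal V_jE_j$, and by Lemma 2,
$$u=tG'(\cdot,y)+LK_mu\quad\text{in }\Omega'.$$
If $t=0$, then $u|_S=0$. By (10) all $E_j$ vanish, so $\mathbf a=0$. This proves invertibility. If $t=1$, then $u=\Gamma_m(\cdot,y)$.

Next, expand $G_N(\cdot,y)$ in spherical harmonics in an annulus around $F_j$ containing $S_j$. This gives $G_N=E-w$, where $E$ is harmonic near $B_j$ and $w$ has the behaviour at infinity prescribed in Section 2.1. The relation $w=E-G_N$ extends $w$ to $F_j^c$ and shows that $G_N(\cdot,y)=\mathcal U_jE$.

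Omitting the argument $y$, we therefore have in $\Omega'$
$$G=G'+LK^\circ G,\qquad G_N=G'+LKG_N,\qquad \Gamma_m=G'+LK_m\Gamma_m. \tag{13}$$
Iteration gives $G'\le\Gamma_m\le G$.

Put $v=G_N^{1-\theta}G^\theta$. By (9), (13) and Hölder's inequality,
$$G'+LK_mv\le G'+(LKG_N)^{1-\theta}(LK^\circ G)^\theta\le(G'+LKG_N)^{1-\theta}(G'+LK^\circ G)^\theta=v .$$
Hence $v-\Gamma_m\ge LK_m(v-\Gamma_m)$, and iteration yields $v\ge\Gamma_m$. The roles of $K$ and $K_m$ can be exchanged, so
$$\Gamma_m\le G_N^{1-\theta}G^\theta,\qquad G_N\le\Gamma_m^{1-\theta}G^\theta .$$
Since $\theta\le1/2$, taking logarithms gives the first estimate in (12). The second follows from $a^{1-\theta}b^\theta\le a+\theta(b-a)$. All these inequalities extend to $y\in S$ by continuity. $\square$

The quantity $\log(G/G_N)$ measures the screening produced by the holes. To estimate it, put $\gamma_j=1$ if $n>2$, and $\gamma_j=\log(\operatorname{diam}\Omega/d_j)\in(1,\infty]$ if $n=2$. The mean value theorem gives
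$$\min_{S_j}G(\cdot,y)\le G(O_j,y)\le C\gamma_jd_j^{2-n}\qquad\text{for }|y-O_j|\ge d_j. \tag{14}$$

**Lemma 4.** *For $x,y$ as in Theorem 1, $\log(G/G_N)\le C\sum_j\kappa_j\gamma_j$. If $N=1$, then also $G-G_1\le C\kappa_1\gamma_1^2d_1^{2-n}$.*

**Proof.** Let $N=1$, $d_1=1$ and $y\in B_0$. Put $u=G_1(\cdot,y)$, $v=G(\cdot,y)-u$ and $\mu=\min_Su$. By (13), (8) and (2),
$$v=L\big(K^\circ v+(K^\circ-K)u\big)\le\big(\max_Sv+C\kappa\mu\big)L1 .$$
Comparison with a radial harmonic function gives $L1\le1-c/\gamma$ on $S$. Hence $v\le C\kappa\gamma\mu\,L1$.

Now $u\ge LKu\ge\frac12\mu L1$, and $\mu\le C\gamma$ by (14). This proves both assertions for $N=1$. For general $N$, remove the holes from $\Omega$ one at a time. $\square$

**Proposition (sharpness).** *Fix $n$ and $m$. For every sufficiently small $\delta$, there are configurations satisfying (1) and points $x,y\in B_0$ for which $\log(G/G_N)$ is arbitrarily large and*
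$$|\log(G_N/\Gamma_m)|\ge c(n,m)\,\delta^{m+1}\log(G/G_N).$$

**Proof.** Let $\Omega=(-\pi,3\pi)^{n-1}\times\mathbb R$, $\varphi(z)=\prod_{k<n}\sin\frac{z_k+\pi}4$ and $\lambda=\sqrt{n-1}/4$. Separation of variables gives, for some $b>0$,
$$G(z,z'+Te_n)=e^{-\lambda T}\big(u_+(z)u_-(z')+o(1)\big),\qquad u_\pm=b\varphi e^{\pm\lambda z_n},$$
as $T\to\infty$, uniformly for $|z|,|z'|\le2$.

Take $O_j=jTe_n$, $d_j=1$, $x=0$ and $y=(N+1)Te_n$. Let $F_j$ be the closed ball of radius $r<\delta/2$ about $O_j+a$, where $a=\delta e_1/2$. Denote by $\mathbf u_\pm$ the columns of Taylor coefficients of $u_\pm$ up to order $m$, and by $\mathbf W_0,\mathbf Q_0$ the common diagonal blocks of $\mathbf W,\mathbf Q$.

In $(\mathbf I+\mathbf W\mathbf Q)\mathbf a=\mathbf V(y)$, substitute $\mathbf a_j=u_-(0)e^{-\lambda T(N+1-j)}\mathbf b_j$. As $T\to\infty$, the system tends to the invertible block triangular system
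$$(\mathbf I+\mathbf W_0\mathbf Q_0)\mathbf b_i=\mathbf u_+\Big(1-\sum_{j>i}\mathbf u_-^T\mathbf Q_0\mathbf b_j\Big).$$
Consequently
$$\frac{\Gamma_m}G\to1-\sum_j\mathbf u_-^T\mathbf Q_0\mathbf b_j=(1-t)^N,\qquad t=\mathbf u_-^T\mathbf Q_0(\mathbf I+\mathbf W_0\mathbf Q_0)^{-1}\mathbf u_+ .$$
Lemma 1, applied with centre $a$ and order zero, gives $Q(p_\alpha,p_\beta)=\kappa\,(p_\alpha(a)p_\beta(a)+o(1))$ as $r\to0$. Hence $t\sim\kappa b^2(T_m\varphi(a))^2$.

The same holes satisfy (1) with centres $O_j+a$ and with $r$ in place of $\delta$. Let $\Gamma'$ be the corresponding kernel of order zero. The same computation gives $\Gamma'/G\to(1-t')^N$, with $t'\sim\kappa b^2\varphi(a)^2$. By Theorem 1, $\log(G/G_N)=(1+O(r))\log(G/\Gamma')$.

Choose $r$ small, then $N$ large, then $T$ large. This makes $\log(G/G_N)$ arbitrarily large, and brings $\log(G/\Gamma_m)/\log(G/G_N)$ arbitrarily close to $(T_m\varphi(a)/\varphi(a))^2$. The last number differs from $1$ by at least $c(n,m)\delta^{m+1}$, because no derivative of the sine vanishes at $\pi/4$. $\square$

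## 4. Uniform approximation in the whole perforated domain

For $j\ge1$, let $\boldsymbol\phi_j$ be the column with entries $\Phi_{j\alpha}$ in the $j$th block and zeros elsewhere. Put $\boldsymbol\phi_0=0$, and let $\mathcal U_{0,l}$ and $\mathcal V_0$ be the identity.

For $x\in B_i$ and $y\in B_j$, where $0\le i,j\le N$, set
$$E^{ij}(x,y)=G(x,y)-\Phi^{ij}(x,y)-(\mathbf V-\boldsymbol\phi_i)(x)^T\,\mathbf M\,(\mathbf V-\boldsymbol\phi_j)(y).$$
This function is harmonic in $x$ near $B_i$ if $i\ge1$, and in $y$ near $B_j$ if $j\ge1$. The approximation is
$$A_{m,l}(x,y)=g^{ij}(x,y)+\mathcal U^x_{i,l}\,\mathcal U^y_{j,l}\,E^{ij}(x,y), \tag{15}$$
where the superscripts show the variable on which each operator acts.

Put $x^*=S_i$ if $x\in B_i$ with $i\ge1$, and $x^*=\{x\}$ if $x\in B_0$. Define
$$\Lambda(x,y)=\sup\Big\{\log\frac{G(z,z')}{G_N(z,z')}:\ z\in x^*,\ z'\in y^*,\ z\ne z'\Big\}.$$
By (12), replacing $G_N$ here by the explicit kernel $\Gamma_0$ changes $\Lambda$ by at most a constant factor. By Lemma 4, $\Lambda\le C\sum\kappa_j\gamma_j$.

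**Theorem 2.** *Let (1) hold, and let $N\ge1$, $m\ge0$ and $1\le l\le\infty$. For all distinct $x,y\in\Omega_N$,*
$$G_N(x,y)=A_{m,l}(x,y)\,e^{r(x,y)},$$
*where*
$$|r(x,y)|\le C\Big\{(16\delta)^{m+1}\big(\Lambda(x,y)+\max_j\kappa_j\big)+(16\delta)^l\Big\}. \tag{16}$$
*The constant $C$ depends only on $n$.*

Since $A_{m,l}=\Gamma_m$ on $B_0\times B_0$, the Proposition shows that the term $\delta^{m+1}\Lambda$ cannot be improved.

The formal reason for (15) is as follows. Near $O_i$, the kernel $\Gamma_m$ consists of a regular incident field and the response of a multipole to that field. Formula (15) keeps the incident field and substitutes the response of the actual hole, in each variable. The result vanishes on all of $\partial\Omega_N$, as a relative estimate requires. We now turn to the proof.

**Proof of Theorem 2.** Put $g_m^{ij}=\Phi^{ij}-\boldsymbol\phi_i(x)^T\mathbf Q\boldsymbol\phi_j(y)$. This function vanishes unless $i=j\ge1$. We first show that
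$$f:=\mathcal V_i^x\mathcal V_j^yE^{ij}=\Gamma_m-g_m^{ij}. \tag{17}$$
We have $\mathcal V_iE=E-\boldsymbol\phi_i^T\mathbf Q\mathbf e$ for any column $\mathbf e$ whose $i$th block lists the Taylor coefficients of $E$ at $O_i$. For $E^{ij}(\cdot,y)$ we may take $\mathbf e=(\mathbf I-\mathbf W\mathbf M)(\mathbf V-\boldsymbol\phi_j)(y)$. Since $\mathbf Q(\mathbf I-\mathbf W\mathbf M)=\mathbf M$,
$$\mathcal V_i^xE^{ij}=G-\Phi^{ij}-\mathbf V(x)^T\mathbf M(\mathbf V-\boldsymbol\phi_j)(y).$$
For this function of $y$ we may take $\mathbf e=(\mathbf I-\mathbf W\mathbf M)\mathbf V(x)-\boldsymbol\phi_i(x)$, and (17) follows.

For $x\in B_0$, let $\pi_x$ be the unit mass at $x$ and let $\rho_x=0$. For other $x$, use the measures of Lemma 3. Write $\Pi=\pi_x\otimes\pi_y$ and $\tau=\eta\max\kappa_j+(16\delta)^l$. Applying Lemma 3 in each variable, we get
$$A_{m,l}=g^{ij}+\big((\pi_x+\rho_x)\otimes(\pi_y+\rho_y)\big)f .$$
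In each variable that ranges over a perforated ball, $G_N-g^{ij}$ is bounded, harmonic and zero on the hole. Therefore
$$G_N=g^{ij}+\Pi(G_N-g^{ij}).$$
Set $\widetilde\Gamma=G_N+\Pi(\Gamma_m-G_N)$. Subtracting the last two displays and using (17), we obtain
$$A_{m,l}-\widetilde\Gamma=\Pi(g^{ij}-g_m^{ij})+(\rho_x\otimes\pi_y+\pi_x\otimes\rho_y+\rho_x\otimes\rho_y)f. \tag{18}$$

We estimate the right-hand side in terms of
$$Z=\min\{\Gamma_m,\ \max_k\gamma_kd_k^{2-n}\}.$$
Comparison with Green's function of an annulus gives $\Gamma_m\ge G'\ge cd_j^{2-n}$ on $S_j\times S_j$. By (4) and (7), it follows that $|g^{ij}-g^{ij}_m|\le C\tau Z$ on $x^*\times y^*$.

Let $i\ge1$, $z\in S_i$ and $z'\in y^*$. The function $\Gamma_m(\cdot,z')$ is positive and superharmonic in $\Omega'$. The mean of $|g_m^{ij}(\cdot,z')|$ over $S_i$ is at most $Cd_i^{2-n}$ if $i=j$, and is zero otherwise. Hence (2), (14) and the lower bound for $\Gamma_m$ give
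$$\int|f(\cdot,z')|\,d\sigma_i\le C\min_{S_i}\Gamma_m(\cdot,z')\le CZ(z,z').$$
The same estimate holds with the variables exchanged. If $i,j\ge1$, a second use of (2) gives
$$\iint|f|\,d\sigma_i\,d\sigma_j\le C\int\Gamma_m(z,\cdot)\,d\sigma_j\le CZ(z,z').$$
Inserting these estimates and the bounds for $\rho_x,\rho_y$ into (18), we find
$$|A_{m,l}-\widetilde\Gamma|\le C\tau\,\Pi Z. \tag{19}$$

Finally, $G_N\ge\Pi G_N$ by superharmonicity, and
$$\widetilde\Gamma=(G_N-\Pi G_N)+\Pi\Gamma_m .$$
Thus $\Pi Z\le\widetilde\Gamma$, and (19) gives $A_{m,l}=\widetilde\Gamma(1+O(\tau))$. Here $\tau$ is small when $\delta_0$ is.

By Theorem 1, $e^{-C\eta\Lambda}G_N\le\Gamma_m\le e^{C\eta\Lambda}G_N$ on $x^*\times y^*$. The last display then gives the same bounds for $\widetilde\Gamma$ at $(x,y)$. This proves (16). $\square$

## 5. Corollaries

Estimates (19) and (12) also bound the absolute error:
$$|G_N-A_{m,l}|\le C\,\Pi\big(\eta\,(G-G_N)+\tau Z\big). \tag{20}$$
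We begin with the geometry of Theorems 1 and 2 of [1].

**Corollary 1.** *Let $\Omega$ be bounded, with $0\in\Omega$ and $\operatorname{dist}(0,\partial\Omega)=1$. Let there be a single hole, contained in $\{|x|\le\varepsilon\}$ with $\varepsilon\le\delta_0/2$. Take $O_1=0$, $d_1=1/2$, $\delta=2\varepsilon$ and $l\ge m+n$. Then, for all distinct $x,y$ in the perforated domain,*
$$|G_\varepsilon-A_{m,l}|\le C(32\varepsilon)^{m+1}\min\{1,G_\varepsilon\}\times\begin{cases}\varepsilon^{n-2},&n>2,\\ |\log\varepsilon|^{-1},&n=2.\end{cases}$$
*For $n=2$ the constant also depends on $\operatorname{diam}\Omega$.*

**Proof.** By Lemma 4, $\Lambda\le C\kappa_1\gamma_1$, and $G-G_\varepsilon\le C\kappa_1\gamma_1^2$ on $x^*\times y^*$. Also $Z\le C\gamma_1$ and $(16\delta)^l\le C\eta\varepsilon^{n-1}$. The bound with the factor $G_\varepsilon$ follows from (16), and the bound with the factor $1$ from (20). $\square$

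**Corollary 2.** *Let $n>2$, $l\ge m+1$ and $d=\min d_j$. For any $N$ and all distinct $x,y\in\Omega_N$,*
$$|G_N-A_{m,l}|\le C(16\delta)^{m+1}(d+|x-y|)^{2-n}.$$

**Proof.** By the maximum principle, $G-G_N\le Cd^{2-n}$ on $x^*\times y^*$. Since $G\le\Phi$, the integrand in (20) is at most $C\eta\min\{\Phi(z-z'),d^{2-n}\}$. This function is positive and superharmonic in each variable. Its integral against $\Pi$ is therefore at most its value at $(x,y)$. $\square$

In the geometry of [2], $\delta$ is comparable to $\varepsilon/d$, and we obtain the remainder stated in the Introduction.

At the lowest order, the effect of a nearby hole reduces to a factor.

**Corollary 3.** *Let $n>2$, and let $x,y\in\Omega_N$ be distinct.*

*(a) If $N=1$, then*
$$G_1(x,y)=\frac{G(x,y)\,g_1(x,y)}{\Phi(x-y)}\,\big(1+O(\delta)\big).$$

*(b) For any $N$, let $J$ be the set of the at most two indices $j\ge1$ for which $B_j$ contains $x$ or $y$. Let $\Gamma^J$ be the kernel $\Gamma_0$ constructed for the remaining holes. Then*
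$$G_N(x,y)=\Gamma^J(x,y)\,e^{r}\prod_{j\in J}\frac{g_j(x,y)}{\Phi(x-y)},\qquad |r|\le C\delta\Big(1+\log\frac{G(x,y)}{\Gamma^J(x,y)}\Big).$$

**Proof.** (a) Take $O_1=0$ and $d_1=1$. One of the intervals $(\frac12,2)$, $(\frac18,\frac12)$, $(\frac1{32},\frac18)$ contains neither $|x|$ nor $|y|$. After a dilation by at most $32$, and with $\delta_0$ reduced accordingly, we may assume that $\{|z|<4\}\subset\Omega$ and $|x|,|y|\notin(1,4)$. By symmetry, let $|x|\le|y|$.

Put $p=1-P$. We have $\kappa\le C\delta$ and $P(z)\le\delta/|z|$, and $p(z)$ is comparable to $\pi_z(S)$ in $B\setminus F$. We claim that, if $E$ is harmonic and $|E|\le1$ in $\{|z|<2\}$, then
$$\pi_zE=p(z)\big(E(z)+O(\delta)\big),\qquad z\in B\setminus F. \tag{21}$$
Indeed, $\pi_zE-\mathcal UE(z)=\pi_z(\mathcal PE)=O(\kappa p(z))$. With $E_0=E-E(0)$,
$$\mathcal UE-pE=\mathcal UE_0-pE_0=PE_0-\mathcal PE_0 .$$
For $|z|\ge2\delta$, the last expression is $O(|z|P)=O(\delta p)$. For $|z|<2\delta$, both $pE_0$ and, by the maximum principle, $\mathcal UE_0$ are $O(\delta p)$. This proves (21).

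*Case 1: $|x|,|y|\ge1$.* Lemma 4, applied to $\Omega$ and to $\mathbb R^n$, gives $G_1=G(1+O(\delta))$ and $g=\Phi(1+O(\delta))$.

*Case 2: $|x|\le1$ and $|y|\ge4$.* Lemma 4, (21) and Harnack's inequality give
$$G_1(x,y)=\pi_xG_1(\cdot,y)=p(x)G(x,y)(1+O(\delta)).$$
The same argument in $\mathbb R^n$ gives $g(x,y)=p(x)\Phi(x-y)(1+O(\delta))$.

*Case 3: $|x|\le|y|\le1$.* The regular part $H=\Phi-G$ is bounded by $C$ when both arguments lie in $\{|z|<2\}$. By Lemma 4 for $\Omega$ and $\mathbb R^n$, we have $G_1-g=-H+O(\delta)$ on $S\times S$. Using (21) in each variable, we get
$$G_1-g=\Pi(G_1-g)=-p(x)p(y)\big(H(x,y)+O(\delta)\big). \tag{22}$$
We next show that
$$|p(x)p(y)-g/\Phi|\le C\delta g. \tag{23}$$
Let $C_0$ be a large constant. If $|y|\ge C_0\delta$, dilate by $4/|y|$ and apply Cases 1 and 2 in $\mathbb R^n$. This gives $g/\Phi=p(x)p(y)(1+O(\delta/|y|))$. Since $1/\Phi(x-y)\le C|y|$, (23) follows.

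If $|y|<C_0\delta$, note that $g\ge c\delta^{2-n}$ when both arguments lie on the sphere of radius $C_0\delta$. The minimum principle in each variable gives $g(x,y)\ge c\delta^{2-n}p(x)p(y)$. Also $1/\Phi(x-y)\le C\delta^{n-2}$. So both terms on the left of (23) are $O(\delta g)$.

By (23), $p(x)p(y)\le Cg$, and (22) becomes $G_1=gG/\Phi+O(\delta g)$. Since $G\ge c\Phi$ on $B\times B$, part (a) is proved.

(b) Start with $\Omega\setminus\bigcup_{k\notin J}F_k$, and apply (a) once for each hole with index in $J$. Then approximate Green's function of this starting domain by Theorem 1 with $m=0$. $\square$
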